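# Cremona transformations between plane foliations: a universal bound for the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi$ be a birational map of $\mathbb P^2_{\mathbb C}$ relating two foliations of degrees $d$ and $d'$. We prove that $\deg\phi\le 10^{12}(d-1)(d'-1)$ unless the foliations are transversely projective. Examples show that "transversely projective" cannot be replaced by "Liouvillian integrable", which answers a question of Cerveau and Déserti. The main tool is an optimal statement: $K_Y+12K_{\mathcal F}$ is pseudo-effective for every reduced foliation $\mathcal F$ of general type on a surface $Y$.

## 1. Introduction

The pull-back of a plane foliation $\mathcal F$ of degree $d$ by a birational map $\phi$ of degree $k$ usually has degree $(d+2)k-2$. Cerveau and Déserti [CD] studied the pairs for which the degree is smaller. They call $\mathcal F$ *numerically invariant* under $\phi$ when $\deg\phi^*\mathcal F=\deg\mathcal F$.

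Their results concern $d=2$. Some quadratic map always gives a pull-back of degree at most $3$. Numerical invariance under a generic quadratic map forces $\mathcal F$ to be transversely projective, and under a generic cubic map it forces $\mathcal F$ to be given by a closed $1$-form. They ask whether numerical invariance with $\deg\phi\gg\deg\mathcal F$ implies Liouvillian integrability. Our main result holds in all degrees, with no genericity assumption.

**Theorem A.** *Let $\mathcal F$ be a foliation of degree $d$ on $\mathbb P^2_{\mathbb C}$, let $\phi$ be a birational map, and set $d'=\deg\phi^*\mathcal F$. If $\mathcal F$ is of general type, in particular if it is not transversely projective, then*
$$\deg\phi\le 10^{12}\,(d-1)(d'-1).$$
*The constant can be replaced by $338$, unless $\mathcal F$ is birational to a foliation with $K_{\mathcal F}\equiv-\tau K_X$, $\frac1{12}\le\tau\le1$, on a weak log del Pezzo surface $X$.*

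So a foliation of degree $d$ that is numerically invariant under a map of degree larger than $10^{12}(d-1)^2$ is transversely projective. The quadratic growth in $d$ is optimal (Remark 6.2). We do not claim that the constants are.

The proof uses the adjoint divisors $K_{\mathcal F}+tK_Y$ studied by Pereira and Svaldi [PS]. Spicer and Svaldi [SS] proved that, in general type, they are big for $t$ below a universal constant, and asked for an effective value. Vassiliadis [V] gave one, the inverse of a number built by iterating factorials and powers from $14^{2151296}$. We find the best value.

**Theorem B.** *If $\mathcal F$ is a foliation of general type with reduced singularities on a smooth projective surface $Y$, then $K_Y+12K_{\mathcal F}$ is pseudo-effective. No real number smaller than $12$ has this property.*

An inequality of the shape of Theorem A could be extracted from the effective birationality theorems of [SS] and [V] through Lemma 4.1, with a constant that is ineffective or of the size just described. We do not use these theorems. Nor do we need a universal lower bound for the volume of $K_{\mathcal F}$, which is an open problem (see [GHL]).

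In degree $2$, the action of quadratic maps was described further in [AFL]. The first point below extends Theorem B of [CD] to maps of any degree. The other two answer questions of [CD] in the negative.

**Theorem C.**

1. *Let $\phi$ be a birational map whose inverse has no infinitely near base point. If $\deg\mathcal F=2$ and $\deg\phi^*\mathcal F\le\deg\phi$, then $\mathcal F$ is a Riccati foliation.*
2. *Some foliation of degree $2$ is invariant under a quadratic birational map and is not transversely projective.*
3. *Some foliation of degree $2$ has no Liouvillian first integral and is numerically invariant under birational maps of arbitrarily large degree.*

Section 2 collects the tools. Theorems B, A and C are proved in §3, §4 and §5. In §6 we extend the bound $\deg\psi^*\mathcal F\le3$ of [CD] to higher degree.

## 2. Definitions, notation and tools

### 2.1. About foliations

Surfaces are complex and projective. A *model* of $\mathcal F$ is a smooth surface $Y$ with a birationally equivalent foliation, still denoted $\mathcal F$. On $\mathbb P^2$ one has $K_{\mathcal F}=\mathcal O(d-1)$. We use the following facts from [Br].

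- Blowing up $p$ replaces $K_{\mathcal F}$ by $K_{\mathcal F}+(1-l(p))E$. Here $l(p)$ is the order along the exceptional curve $E$ of a local $1$-form defining $\mathcal F$. It is $0$ at a regular point, $1$ if the linear part is non-zero and not radial, and at least $2$ otherwise.
- A non-invariant curve $C$ satisfies $K_{\mathcal F}\cdot C\ge-C^2$.
- For an invariant curve $C$ of geometric genus $g$, $K_{\mathcal F}\cdot C=2g-2+z$, where $z$ counts the zeros of the local generators of $\mathcal F$ lifted to the normalization. Each branch through a singular point of $\mathcal F$ gives a zero. Moreover $C^2$ is the sum of the Camacho–Sad indices along $C$.
- The sum of the Milnor numbers of $\mathcal F$ is $c_2(Y)+K_{\mathcal F}\cdot(K_{\mathcal F}-K_Y)$.

The foliation is *of general type* if $K_{\mathcal F}$ is big on a reduced model. Otherwise, by the classification [Br, Mc], it is birationally a fibration, a Riccati, turbulent or Hilbert modular foliation, or a finite quotient of a foliation given by a closed $1$-form. All of these are transversely projective (see [CLLPT, MP]).

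For a divisor $E$ obtained by blowing up above $p\in Y$, let $a_{\mathcal F}(E)$ and $a(E)>0$ be its coefficients in the relative canonical divisors of the foliation and of the surface. Set
$$t(p)=\max\Big(0,\ \sup_E\frac{-a_{\mathcal F}(E)}{a(E)}\Big),\qquad D_t=K_{\mathcal F}+tK_Y .$$
Regular and reduced points have $t(p)=0$, so $t(p)$ can be computed on a reduction of singularities.

A model is *$t$-canonical* if $t(p)\le t$ for all $p$. On any higher model, $D_t$ is then the pull-back of $D_t$ plus an effective exceptional divisor. Hence the pseudo-effectivity of $D_t$ and its positive part do not depend on the $t$-canonical model.

The range $t(p)<\frac14$ of the next lemma is treated in [PS]; see also [X].

**Lemma 2.1.** *If $0<t(p)<1$, then $t(p)=\frac1n$ or $t(p)=1-\frac1n$ for some integer $n\ge 2$. In the second case the Milnor number $\mu$ of $p$ is at least $2n-3$.*

*Proof.* One blow-up shows that $l(p)=1$. If the linear part is not nilpotent, then $t(p)>0$ only for a linearizable node with coprime weights $(\alpha,\beta)$. In its reduction, only the last divisor has $a_{\mathcal F}<0$, and it has $(a_{\mathcal F},a)=(-1,\alpha+\beta-1)$. So $t(p)=1/(\alpha+\beta-1)$.

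In the nilpotent case, $\mathcal F$ is generated in suitable coordinates by
$$y\,\partial_x+\big(f(x)+yg(x)+y^2h(x,y)\big)\partial_y,\qquad \operatorname{ord}f=\mu\ge2,\quad \operatorname{ord}g\ge1 .$$
Put $j=\min(\operatorname{ord}g+1,\lfloor\frac{\mu+1}2\rfloor)$ and blow up $j$ times along $y=0$. The $i$-th curve $E_i$ has $(a_{\mathcal F},a)=(1-i,i)$, and the corners are reduced. The other singular points lie on $E_j$, in the chart $y=x^jz$, where the generator is
$$xz\,\partial_x+\big(f/x^{2j-1}+zg/x^{j-1}-jz^2+xz^2h\big)\partial_z .$$
Its restriction to $E_j$ is $(f_0+g_0z-jz^2)\partial_z$ with $f_0,g_0\in\mathbb C$.

Suppose $(f_0,g_0)\ne(0,0)$. Then $j\ge2$ and the singular points on $E_j$ are not nilpotent. A ratio larger than $1-\frac1j$ can only come from the last divisor above a node $(\alpha,\beta)$, with $\alpha$ the weight of $x$. This ratio is
$$\frac{(j-1)\alpha+1}{j\alpha+\alpha+\beta-1},$$
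and it exceeds $1-\frac1j$ only if $\alpha=\beta=1$. So $t(p)$ is $1-\frac1j$ or $1-\frac1{j+1}$, and $\mu\ge2j-1$.

Suppose $f_0=g_0=0$. Then $\mu=2j$, and two more blow-ups complete the reduction, as for the cusp $y^2=x^{2j+1}$. They have $(a_{\mathcal F},a)=(1-j,j+1)$ and $(1-2j,2j+2)$. So $t(p)=\frac14$ if $j=1$, and $t(p)=1-\frac1j$ otherwise. ∎

### 2.2. About chains

A *chain* is a string $E_1,\dots,E_\ell$ of smooth invariant rational curves with $E_j^2=-e_j\le-2$. The singular points of $\mathcal F$ on it are required to be the corners and one *free* point of $E_\ell$, all reduced and non-degenerate. Thus $K_{\mathcal F}\cdot E_1=-1$, and $K_{\mathcal F}\cdot E_j=0$ for $j>1$.

Let $r$ be the determinant of $(-E_i\cdot E_j)$. Let $n'_j$ and $n_j$ be the determinants of the parts strictly before and strictly after $E_j$. The inverse matrix has entries $n'_in_j/r$ for $i\le j$. At the free point, the separatrix transverse to $E_\ell$ has Camacho–Sad index $-n'_\ell/r$. Set
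$$M=\sum_j\frac{n_j}{r}E_j,\qquad \Delta=\sum_j\Big(1-\frac{n_j+n'_j}{r}\Big)E_j,\qquad \gamma=\frac{n_1}{r},\qquad b=r-n'_\ell .$$
The divisors $M$ and $\Delta$ are effective, and $K_{\mathcal F}-M$ and $K_Y+\Delta$ are orthogonal to the chain. The fraction $\gamma$ has exact denominator $r$. Also,
$$\text{the coefficient of }E_\ell\text{ in }M-t\Delta\text{ is }\ \frac{1-t(b-1)}{r}.\tag{1}$$
With $n'_0=0$ and $n'_{\ell+1}=r$, the differences $n'_{j+1}-n'_j$ grow from $1$ to $b$ by steps $(e_j-2)n'_j$. Hence
$$b-1=\sum_j(e_j-2)n'_j,\qquad r\le b(\ell+1),\qquad -\Delta^2=K_Y\cdot\Delta\le b-1.\tag{2}$$

For a disjoint union of chains, $M$ and $\Delta$ denote the sums. The contraction $\pi\colon Y\to X$ of these chains has cyclic quotient singularities. If $L$ is the image of $K_{\mathcal F}$, then $\pi^*L=K_{\mathcal F}-M$ and $\pi^*K_X=K_Y+\Delta$.

The next lemma is a form of Reid's orbifold Riemann–Roch formula [R]; compare [HL]. Braces denote fractional parts, and $i$ runs over the chains.

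**Lemma 2.2.** *Let $A$ be the image in $X$ of an integral divisor $A_Y$ having the same intersection numbers as $K_{\mathcal F}$ with the contracted curves. Put $\kappa=\chi(\mathcal O_X)-\chi(A)$. For every $m\in\mathbb Z$,*
$$u_m:=\chi(K_X+mA)-\chi(K_X+(m-1)A)=\kappa+mA^2-\sum_i\{m\gamma_i\}.\tag{3}$$
*Moreover*
$$A\cdot(A-K_X)=-2\kappa+\sum_i\Big(1-\frac1{r_i}\Big).\tag{4}$$

*Proof.* The divisor $-A_Y$ is $\pi$-nef and the singularities are rational. So $|\pi^*\Theta-A_Y|$ is free and big for $\Theta$ Cartier and sufficiently ample. A general member meets each chain once, transversally along $E_1$. Its image $C\sim\Theta-A$ is therefore the quotient of a coordinate axis at each singular point. Taking invariants in the local covers gives the exact sequence
$$0\to\mathcal O_X(-mA-C)\to\mathcal O_X(-mA)\to\mathcal O_C(\lfloor-mA|_C\rfloor)\to0 .$$
The last sheaf has degree $-mA\cdot C-\sum\{m\gamma_i\}$. Since $\Theta$ is Cartier,
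$$\chi(-mA-C)=\chi(-(m-1)A)+mA\cdot\Theta+\text{const}.$$
By Serre duality, $u_m=\text{const}+mA^2-\sum\{m\gamma_i\}$. Taking $m=0$ shows that the constant is $\kappa$.

To get (4), sum (3) over $1\le m\le R$, where $R$ is a multiple of all the $r_i$, and apply Riemann–Roch to the Cartier divisor $-RA$. ∎

### 2.3. About adjoint divisors

When $D_t$ is pseudo-effective, we write $D_t=P_t+N_t$ for its Zariski decomposition. The following lemma is a variant of McQuillan's description of $N_0$ [Mc, Br] and of its adjoint version [LWX]. We give a proof because the singularities are arbitrary here.

**Lemma 2.3.** *Let $t\ge0$, and assume that $D_t$ is pseudo-effective on a model $Y$. If the support $S$ of $N_t$ contains no $(-1)$-curve, then $S$ is a disjoint union of chains and $N_t=M-t\Delta$.*

*Proof.* Let $S'\subsetneq S$ be a disjoint union of chains, possibly empty, with divisors $M',\Delta'$. We show that $S'$ can be enlarged.

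The divisor $N_t-(M'-t\Delta')$ has negative square, is orthogonal to $S'$, and has positive coefficients outside $S'$. So some component $C$ of $S$ not in $S'$ satisfies $(D_t-M'+t\Delta')\cdot C<0$. As $K_Y\cdot C\ge0$, we get
$$K_{\mathcal F}\cdot C<M'\cdot C .$$
Since $S'\cup C$ is negative definite, the formula for the inverse matrix gives, summing over the curves of $S'$,
$$-C^2>\sum\frac{n'_jn_j}{r}(C\cdot E_j)^2\ge M'\cdot C.\tag{5}$$
Hence $K_{\mathcal F}\cdot C<-C^2$, and $C$ is invariant.

Thus $C$ meets $S'$ only at free points, say $s$ of them, and $2g-2+z<M'\cdot C\le s/2$. If $z=s$, the Camacho–Sad formula gives $C^2=-\sum n'_\ell/r$, which contradicts (5). So $z>s$, and this forces $g=0$, $s\le1$ and $z=s+1$.

Therefore $C$ contains exactly one more singular point $q$ of $\mathcal F$. It has one branch there, with a simple zero, so the eigenvalue along this branch is non-zero. By (5), the index of $C$ at $q$ is negative. A singular branch would make $q$ a linearizable node, where the index is positive. So $C$ is smooth, and $q$ is reduced and non-degenerate. Since $C^2\le-2$, the curve $C$ starts a new chain if $s=0$ and extends one if $s=1$. ∎

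**Lemma 2.4.** *Let $Y$ be $t$-canonical, with $D_t$ pseudo-effective. Contract successively the $(-1)$-curves of the negative part. The resulting model is $t$-canonical, and its negative part is supported on disjoint chains.*

*Proof.* At each step $P_t$ descends and $N_t$ pushes forward to the new negative part. At the end Lemma 2.3 applies. Points on the chains are regular or reduced. Above any other point, the difference between $D_t$ on $Y$ and the pull-back of $D_t$ is a part of $N_t$, so it is effective. ∎

## 3. Proof of Theorem B

Let $\mathcal F$ be of general type. Apply Lemma 2.4 with $t=0$ to a reduced model, and call the result $Y_0$. Set
$$\tau=\sup\{t\mid D_t\text{ is pseudo-effective on }Y_0\}>0 .$$
Then $D_t$ is big for $0\le t<\tau$. We must prove that $\tau\ge\frac1{12}$, so we assume that $\tau$ is finite.

### 3.1. The surface at the threshold

**Proposition 3.1.** *There are $t_0<\tau$, a $t_0$-canonical model $Y$ dominated by $Y_0$, and a contraction of chains $\pi\colon Y\to X$ such that*
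$$P_t=\pi^*(L+tK_X),\qquad N_t=M-t\Delta\qquad\text{for } t_0\le t\le\tau .$$
*One of the following holds.*

- **Ruled case.** *$P_\tau\equiv\lambda f$, where $\lambda>0$ and $f$ is the fiber of a $\mathbb P^1$-fibration. Then $2\tau=K_{\mathcal F}\cdot f$ is an integer.*
- **Del Pezzo case.** *$L\equiv-\tau K_X$, and $-K_X$ is nef and big.*

*Proof.* On $Y_0$ we have $N_t\le(1-t/\tau)N_0+(t/\tau)N_\tau$, so only finitely many supports occur. One of them occurs for a sequence of values of $t$ increasing to $\tau$. A convex combination of Zariski decompositions with the same support is again one. So the decomposition is affine on some interval $[t_0,\tau]$, with constant support on $[t_0,\tau)$. Lemma 2.4 now gives $Y$, and we contract its chains.

The class $L+t_0K_X$ is nef and big, while $P=L+\tau K_X$ is nef and not big. If $P\equiv0$, we are in the del Pezzo case.

Otherwise $P-(\tau-t_0)K_X$ is nef and big. By the base point free theorem [BCHM, Theorem 3.9.1], $P$ is pulled back from a curve. A general fiber $f$ avoids the singular points of $X$ and satisfies $-\tau K_X\cdot f=L\cdot f>0$. So it is rational, and $L\cdot f=2\tau$. ∎

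### 3.2. The lower bound

The argument is in the spirit of the computations with baskets in [CC]. Suppose that $\tau<\frac1{12}$. We are then in the del Pezzo case, and we apply Lemma 2.2 to $A=L$.

By Kawamata–Viehweg vanishing, $\chi(\mathcal O_X)=1$ and $\kappa=1-h^0(L)\le1$. For $1\le m\le12$ we also have $\chi(K_X+mL)=h^0(K_X+mL)=0$, because $(K_X+mL)\cdot L<0$. So $u_1=-1$ and $u_2=\dots=u_{12}=0$. Eliminating $L^2$ from (3) gives
$$\sum_i\lfloor m\gamma_i\rfloor=(m-1)(\kappa+1)+1\qquad(2\le m\le12).$$

Write the $\gamma_i\ge\frac12$ as $1-\beta$, and call the other ones $\alpha$. The case $m=2$ says that there are $\kappa+2\le3$ numbers $\beta$. For $0<x<\frac12$ put
$$\Phi(x)=\#\{\beta>x\}-\#\{\alpha\ge x\}\le3 .$$
The integer $\lfloor m\gamma\rfloor$ counts the $j$ with $0<j/m\le\gamma$. Pairing $j$ with $m-j$, the equations become
$$\sum_{0<j<m/2}\Phi(j/m)=m-2\qquad(3\le m\le12).$$
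They give
$$\Phi(\tfrac13)=1,\qquad\Phi(\tfrac14)=2,\qquad\Phi(\tfrac16)=3,\qquad\Phi(\tfrac15)+\Phi(\tfrac25)=3,$$
$$\Phi(\tfrac17)+\Phi(\tfrac27)+\Phi(\tfrac37)=5,\qquad\Phi(\tfrac18)+\Phi(\tfrac38)=4,\qquad\Phi(\tfrac19)+\Phi(\tfrac29)+\Phi(\tfrac49)=6,$$
$$\Phi(\tfrac1{10})+\Phi(\tfrac3{10})=5,\qquad\Phi(\tfrac1{12})+\Phi(\tfrac5{12})=4 .$$

Since $\Phi(\frac16)=3$, every $\beta$ is larger than $\frac16$ and every $\alpha$ is smaller. So $\Phi$ is non-decreasing up to $\frac16$ and non-increasing afterwards. We deduce successively:

- $\Phi(\frac38)\le\Phi(\frac13)=1$, so $\Phi(\frac18)=3$ and $\Phi(\frac17)=3$;
- $\Phi(\frac27)\ge\Phi(\frac3{10})\ge2$, so $\Phi(\frac37)\le0$ and $\Phi(\frac49)\le0$;
- $\Phi(\frac29)=3$, so $\Phi(\frac15)=3$ and $\Phi(\frac25)=0$.

Then $\Phi(\frac5{12})\le0$ and $\Phi(\frac1{12})\ge4$, a contradiction. Hence $\tau\ge\frac1{12}$.

### 3.3. Optimality

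The equation $x'''=x^2$ gives the vector field $y\partial_x+z\partial_y+x^2\partial_z$, which has degree $1$ for the weights $(3,4,5)$. It defines a foliation on $\mathbb P(3,4,5)$ with $K_{\mathcal F}=\mathcal O(1)$.

At the three quotient points the foliation is regular on the local cover, so these points resolve into chains. The only singular point of the foliation is $(60:180:720)$. Its eigenvalues are proportional to the roots of $s^2+13s+60$, so their ratio is not real and the point is reduced.

The minimal resolution $Y$ is thus a reduced model on which $K_{\mathcal F}$ is big. The class $K_Y+cK_{\mathcal F}$ pushes forward to $\mathcal O(c-12)$, so it is not pseudo-effective for $c<12$. This proves Theorem B. ∎

## 4. Proof of Theorem A

Now $Y_0$ is rational, so $\tau$ is finite. Consider a plane model of $\mathcal F$, of degree $d$, and the pull-back $H$ of a line to a common resolution with $Y_0$. We say that a class $A$ on $Y_0$ has *size at most $c$* if $A\cdot H\le c(d-1)$ for every plane model.

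On the resolution, $D_t\cdot H=d-1-3t$. Since $Y_0$ is $0$-canonical, $A$ has size at most $c$ as soon as $cD_t-A$ is pseudo-effective for some $t\ge0$.

**Lemma 4.1.** *If $A$ is nef and big, of size at most $c$, then $\deg\phi\le\dfrac{2c^2}{A^2}(d-1)(d'-1)$.*

*Proof.* The line classes of the two planes satisfy $H\cdot H'=\deg\phi$. Write $H=aA+h$ and $H'=a'A+h'$ with $h,h'$ orthogonal to $A$. Then $-h^2\le a^2A^2$ and $-h'^2\le a'^2A^2$. By the Hodge index theorem,
$$H\cdot H'\le2aa'A^2=2(A\cdot H)(A\cdot H')/A^2 .\qquad∎$$

**Lemma 4.2.** *If $Y_0$ carries a non-zero nef integral class $B$ of size at most $12$, then $\deg\phi\le338(d-1)(d'-1)$.*

*Proof.* On $Y_0$ we have $K_{\mathcal F}=P_0+M$. For each chain with a curve of positive degree on $B$, let $E_j$ be the first such curve, and form
$$\sum_{i<j}\frac{n'_in_j}{n'_jr}E_i+\sum_{i\ge j}\frac{n_i}{r}E_i .$$
This divisor has intersection $-1/n'_j$ with $E_j$, and $0$ with the other curves of the chain. The sum $M'$ of these divisors satisfies $0\le M'\le M$ and $M'\cdot B=M\cdot B$.

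Hence $A=P_0+M'+B$ is nef, of size at most $13$. As $K_{\mathcal F}$ is big,
$$A^2\ge A\cdot B=K_{\mathcal F}\cdot B+B^2\ge1 .$$
Apply Lemma 4.1. ∎

### 4.1. The case $\tau>1$

Apply Lemma 2.4 to $Y_0$ with $t=1$, and contract the chains to get a surface $X$. By (1) and (2) the chains consist of $(-2)$-curves, so $\gamma_i=1-1/r_i$. Lemma 2.2 applies to the nef and big divisor $A=L+K_X$.

Put $g(m)=\chi(K_X+mA)$. Then $g(0)=1$, and $g(m)=h^0(K_X+mA)$ for $m\ge1$. By (3),
$$u_{m+1}-u_m=\nu-\#\{i\mid r_i\text{ divides }m\},\qquad \nu=A^2+\sum_i\frac1{r_i}.$$
Suppose $g(1)=\dots=g(6)=0$. Taking $m=1$ gives $\nu=1$. Taking $m=2,3,5$ shows that $2$, $3$ and $5$ occur among the $r_i$, so $\nu>\frac{31}{30}$. This is absurd, so $g(m)\ge1$ for some $1\le m\le6$.

A sum of $m$ consecutive values of $k\mapsto\{-k/r\}$ is largest when it starts at $k=1$. Therefore
$$g(2m)-2g(m)+1=\sum_{k=1}^m(u_{k+m}-u_k)\ge m^2A^2>0,$$
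and $g(2m)\ge2$.

The sections of $K_X+2mA$ lift to sections of $K_{Y_0}+2mD_1$, because the intermediate model is $1$-canonical. The moving part of this linear system has size at most $2m\le12$, and Lemma 4.2 applies.

### 4.2. The ruled case with $\tau\le1$

Here $\tau$ is $1$ or $\frac12$. We show that $\lambda\ge\frac1{12}$. Then $f$ has size at most $12$, and Lemma 4.2 applies.

If $\tau=1$, then $N_1$ is supported on $(-2)$-curves by Lemma 2.3 and (1). So $-2\lambda=P_1\cdot K_Y=D_1\cdot K_Y$ is an integer.

If $\tau=\frac12$, write $D=2K_{\mathcal F}+K_Y\equiv2\lambda f+N$. The divisor $N$ is vertical and contains no whole fiber. Contract $(-1)$-curves in the fibers for as long as this last property persists; $\lambda$ does not change. At the end, each singular fiber consists of one $(-1)$-curve $C$ outside $N$, and of components of $N$.

By Lemma 2.3, (1) and (2), $N=2M-\Delta$ is supported on chains of two types:

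- $(e_j)=(2,\dots,2)$, with coefficients $2(r-j)/r$;
- $(e_j)=(3,2,\dots,2)$, with coefficients smaller than $\frac12$.

The curve $C$ meets at most two other components, and $N\cdot C=2K_{\mathcal F}\cdot C-1$ is an odd integer. So $C$ meets a curve $E$ in a chain of the first type. There are three possibilities.

- $C$ also meets a $(-2)$-curve $E'$. The fiber is $E+2C+E'$.
- $C$ also meets a $(-3)$-curve $G$. The coefficient of $E$ is not an integer, so $E$ has a neighbor $E'$ in its chain. The fiber is $G+3C+2E+E'$.
- $C$ meets only $E$. Then $E$ has coefficient $1$, so it is the middle curve of its chain. As $C+E$ is negative definite, $E$ has two neighbors, and the fiber is $E'+E''+2E+2C$.

Every fiber thus has a component outside $N$ of multiplicity at most $3$. Since $D\cdot f=0$, the divisor $D$ is linearly equivalent to an integral vertical divisor $V$. Then $V-N=\sum c_sf_s$ is a combination of fibers, with $\sum c_s=2\lambda$. Looking at the components outside $N$, we find $c_s\in\frac16\mathbb Z$. So $2\lambda\ge\frac16$.

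### 4.3. The del Pezzo case with $\tau\le1$

The number $\tau=-L^2/(L\cdot K_X)$ is rational. Let $q$ be its denominator, and put $b_0=\lfloor1+1/\tau\rfloor$. By Theorem B, $2\le b_0\le13$.

**Lemma 4.3.** *One has*
$$K_X^2\ge\frac1{42\,\tau(1+\tau)},\qquad q^2\le4b_0^3\Big(\frac{9+3b_0}4\Big)^4 .$$

*Proof.* By (4) and vanishing, $\tau(1+\tau)K_X^2=2h^0(L)-2+\sum(1-1/r_i)$. A positive number of this form is at least $\frac1{42}$, as in Hurwitz's theorem.

Now run a $K_X$-minimal model program. If it ends with a fibration, then $2\tau$ is an integer and $q\le2$. Otherwise it ends with a log del Pezzo surface $X'$ of Picard number one. Let $\pi'\colon Y'\to X'$ be the minimal resolution, with $\pi'^*K_{X'}=K_{Y'}+\Delta'$.

On $Y$ we have $D_\tau\equiv N_\tau$. So on $Y'$ we have $D_\tau\equiv N'$, with $N'$ effective and exceptional. For $t<\tau$ the Zariski decomposition on $Y'$ is therefore
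$$D_t\equiv-(\tau-t)\pi'^*K_{X'}+\big(N'+(\tau-t)\Delta'\big).$$
By Lemma 2.3 and (1), each singular point of $X'$ is either Du Val or the contraction of a chain with $b\le b_0$. For a Du Val point put $b=1$, and let $\ell$ and $r$ be the number of exceptional curves and their determinant. The two inequalities of (2) then hold at all points. Noether's formula reads
$$K_{X'}^2=9-\sum_i(\ell_i+\Delta_i'^2).$$

An integral combination $W$ of $K_{X'}$ and of the image of $L$ satisfies $W\equiv-K_{X'}/q$. As $W^2$ is a positive multiple of $1/\prod r_i$, we get $q^2\le K_{X'}^2\prod r_i$.

The surface $X'$ has at most four singular points [Be]. Their local fundamental groups satisfy $\sum(1-1/|G_i|)\le3$ [KM]. So if there are four points, one has $|G_i|\le4$. For that point, $r_i\le4$ and $\ell_i+\Delta_i'^2\ge0$.

There remain at most three points. Complete them to three by smooth points, with $\ell=0$ and $b=r=1$. By (2),
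$$q^2\le4b_0^3\,K_{X'}^2\prod_{i=1}^3(\ell_i+1),\qquad K_{X'}^2+\sum_{i=1}^3(\ell_i+1)\le9+3b_0 .$$
The inequality of arithmetic and geometric means concludes. ∎

Let $t<\tau$ be such that $Y$ is $t$-canonical, and put $A=-(\tau-t)\pi^*K_X$. This class is nef, and $D_t-A\equiv M-t\Delta$ is effective. So $A$ has size at most $1$, and
$$\frac1{A^2}\le\frac{42\,\tau(1+\tau)}{(\tau-t)^2}.$$
All points of $Y$ satisfy $t(p)\le t_0<\tau$. We choose $t$ with Lemma 2.1.

- **If $\tau\le\frac12$,** take $t=1/b_0$. Then $\tau-t\ge1/(qb_0)$. Also $\tau(1+\tau)b_0^2\le b_0^3/(b_0-1)^2\le16$ and $q^2<2\cdot10^8$. So $1/A^2<1.4\cdot10^{11}$.

- **If $\frac12<\tau<1$,** then $b_0=2$ and $q<80$. Take for $t$ the largest number $1-\frac1n$ below $\tau$. Then $n<q$ and $\tau-t\ge q^{-2}$. So $1/A^2\le84\cdot80^4<4\cdot10^9$.

- **If $\tau=1$,** the chains have $b\le2$, so $\ell_i+\Delta_i^2\ge0$. Noether's formula gives $\rho(X)+K_X^2\le10$, where $\rho(X)$ is the Picard number. The sum of the Milnor numbers outside the chains is
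$$c_2(Y)-\sum\ell_i+K_{\mathcal F}\cdot(K_{\mathcal F}-K_Y)=2+\rho(X)+2K_X^2+M\cdot(M+\Delta)\le21 .$$
So we may take $t=\frac{11}{12}$, and $1/A^2\le84\cdot144$.

In each case Lemma 4.1 gives $\deg\phi\le10^{12}(d-1)(d'-1)$. This proves Theorem A. ∎

## 5. Numerical invariance in degree 2

Let $m_p$ be the multiplicities of the base points of $\phi^{-1}$, infinitely near ones included. Intersecting $K_{\mathcal F}$ with the homaloidal net gives the classical formula
$$\deg\phi^*\mathcal F-1=(d-1)\deg\phi-\sum_pm_p\big(l(p)-1\big).\tag{6}$$

*Proof of Theorem C.1.* By (6), some base point $p$ has $l(p)\ge2$, and by hypothesis it lies in the plane. A general line through $p$ is not invariant. After blowing up $p$, it has $2-l(p)\le0$ tangencies with $\mathcal F$. So $\mathcal F$ is transverse to it, and is a Riccati foliation. ∎

*Proof of Theorem C.2.* Consider the foliation of $\mathbb P(1,2,3)$ given by $y\partial_x+z\partial_y+6x^4\partial_z$. Its normal sheaf is $\mathcal O(7)$. In the chart $x=1$, with $w=z-2y^2$, it is generated by
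$$w\,\partial_y+(6-6y^3-7yw)\,\partial_w .$$
Put $w=(y-1)u$. We obtain the plane foliation of degree $2$ generated by
$$(y-1)u\,\partial_y-\big(u^2+7yu+6(y^2+y+1)\big)\partial_u .$$
Let $\zeta$ be a primitive cube root of $1$. The symmetry $(y,w)\mapsto(\zeta y,\zeta^2w)$ becomes the quadratic map
$$(y,u)\mapsto\Big(\zeta y,\ \frac{\zeta^2(y-1)u}{\zeta y-1}\Big),$$
which therefore preserves this foliation.

We show that there is no invariant curve in $\mathbb P(1,2,3)$, by the usual index argument. The foliation is regular on the local covers of the two quotient points. Its singular points are the three points $y^3=1$, $w=0$. At each of them the ratio $\lambda$ of the eigenvalues satisfies $\lambda+\lambda^{-1}=\frac{13}{18}$. So $\lambda$ is not real, and $\lambda^{-1}=\bar\lambda$.

Let $C$ be an irreducible invariant curve, of degree $m$. Each singular point contributes $0$, $\lambda$, $\bar\lambda$ or $\lambda+\bar\lambda+2=\frac{49}{18}$ to $C^2=m^2/6$. Hence $3m^2=13a+49c$ with integers $a,c\ge0$ and $2a+c\le3$. The only solution is $c=3$, $m=7$, so $C$ contains all six separatrices.

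Divide the twisted $1$-form of the foliation by an equation of $C$. This gives a logarithmic $1$-form, whose residue is constant on the normalization of $C$. But the residues on the two branches at a singular point have ratio $-\lambda^{\pm1}\ne1$. So $C$ does not exist.

The poles of a transverse projective structure are invariant curves. Such a structure would therefore be regular outside a finite set, whose complement is simply connected. Its developing map would extend to a rational first integral, and this is impossible without invariant curves. ∎

*Proof of Theorem C.3.* We use Gauss's contiguity relations. Let $1,a,b,c$ be linearly independent over $\mathbb Q$. If $f$ solves the hypergeometric equation with parameters $(a,b,c)$, then $y=x(1-x)f'/f$ satisfies
$$x(1-x)y'=-y^2+\big(1-c+(a+b-1)x\big)y+abx(1-x).$$
This defines a foliation $\mathcal F_{a,b,c}$ of degree $2$. The derivative $f'$ solves the equation with parameters $(a+1,b+1,c+1)$. So $\mathcal F_{a,b,c}$ is sent to $\mathcal F_{a+1,b+1,c+1}$ by the map that fixes $x$ and acts on $y$ by the matrix
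$$\begin{pmatrix}(a+b+1)x-c&abx(1-x)\\1&0\end{pmatrix}.$$

The product of $n$ successive such matrices has determinant proportional to $x^n(1-x)^n$. Its upper left entry vanishes neither at $0$ nor at $1$. So its entries are coprime, and one of them has degree at least $n$. The inverse of the corresponding birational map has degree at least $n$, and pulls $\mathcal F_{a,b,c}$ back to $\mathcal F_{a+n,b+n,c+n}$.

The monodromy is irreducible and generated by elements of infinite order, so it has no finite orbit on $\mathbb P^1$. The only invariant curves in $\mathbb C\times\mathbb P^1$ are therefore $x=0$ and $x=1$.

Write the equation as $\theta_0=dy-R\,dx$. By Singer's theorem [Si], a Liouvillian first integral gives a closed rational form $\theta_1$ with $d\theta_0=\theta_0\wedge\theta_1$. Where $\theta_0$ is regular and non-zero, the poles of $\theta_1$ are invariant. Along $y=\infty$ the same holds for $\theta_0/y^2$ and $\theta_1+2\,dy/y$. So on a general fiber of $x$ the form $\theta_1$ has a single pole, which is simple. This contradicts the residue theorem. ∎

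## 6. Higher degree

**Proposition 6.1.** *Let $\mathcal F$ have degree $d\ge2$. Unless its singular set is a single saddle-node, there is a quadratic map $\psi$ with $\deg\psi^*\mathcal F\le2d-1$. If $\mathcal F$ has reduced singularities, then $\deg\phi^*\mathcal F\ge(d-1)\deg\phi+1$ for every birational map $\phi$, so this bound is sharp.*

*Proof.* The second assertion follows from (6). For the first, we need three base points of a quadratic map with $\sum l(p)\ge3$. Missing points can be chosen generically.

A point with $l\ge3$ suffices. If $l(p)=2$, the blow-up of $p$ still has $d^2+d$ singular points, counted with multiplicity, and we add one of them to $p$. We are also done if a point in the first neighborhood of a singular point has $l\ge2$.

In the remaining case, the computation of Lemma 2.1 shows that a singular point with only one eigendirection has Milnor number at most $2$. The total is $d^2+d+1$, so by hypothesis there are at least two singular points. Let $\Lambda$ be the line through two of them.

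A singular point outside $\Lambda$, or an eigendirection transverse to $\Lambda$ at a singular point, provides the three base points. If there were neither, $\mathcal F$ would have at most $d+1$ singular points, each of Milnor number at most $2$. But $2d+2<d^2+d+1$. ∎

**Remark 6.2.** Let $\mathcal F$ be a reduced foliation of degree $2$; it is of general type. Take maps $\psi_1,\psi_2$ of degree $n$ such that the base points of $\psi_1^{-1}$ and $\psi_2^{-1}$ are pairwise distinct regular points of $\mathcal F$. By (6), both foliations $\psi_i^*\mathcal F$ have degree $d=4n-2$. They are related by $\psi_1^{-1}\psi_2$, which has degree $n^2=(d+2)^2/16$. So the order of growth in Theorem A cannot be lowered.

## References

[AFL] M. Alberich-Carramiñana, A. Ferragut, J. Llibre, *Quadratic planar differential systems with algebraic limit cycles via quadratic plane Cremona maps*, arXiv:1906.10171.

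[BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

[Be] G. Belousov, *The maximal number of singular points on log del Pezzo surfaces*, J. Math. Sci. Univ. Tokyo 16 (2009).

[Br] M. Brunella, *Birational geometry of foliations*, IMPA Monographs 1, Springer, 2015.

[CC] J. A. Chen, M. Chen, *Explicit birational geometry of threefolds of general type, I*, Ann. Sci. Éc. Norm. Supér. 43 (2010).

[CD] D. Cerveau, J. Déserti, *Action of the Cremona group on foliations on $\mathbb P^2_{\mathbb C}$: some curious facts*, arXiv:1302.4995.

[CLLPT] D. Cerveau, A. Lins Neto, F. Loray, J. V. Pereira, F. Touzet, *Complex codimension one singular foliations and Godbillon–Vey sequences*, Mosc. Math. J. 7 (2007).

[GHL] Z. Guo, B. Hu, X. Lü, *The volume of foliated surfaces with geometric genus one*, arXiv:2610.19788.

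[HL] C. Hacon, A. Langer, *On birational boundedness of foliated surfaces*, arXiv:1910.07709.

[KM] S. Keel, J. McKernan, *Rational curves on quasi-projective surfaces*, Mem. Amer. Math. Soc. 140 (1999).

[LWX] J. Lu, X. Wu, S. Xu, *Canonical models of adjoint foliated structures on surfaces*, arXiv:2501.00470.

[Mc] M. McQuillan, *Canonical models of foliations*, Pure Appl. Math. Q. 4 (2008).

[MP] L. G. Mendes, J. V. Pereira, *Hilbert modular foliations on the projective plane*, Comment. Math. Helv. 80 (2005).

[PS] J. V. Pereira, R. Svaldi, *Effective algebraic integration in bounded genus*, arXiv:1612.06932.

[R] M. Reid, *Young person's guide to canonical singularities*, Proc. Sympos. Pure Math. 46 (1987).

[Si] M. Singer, *Liouvillian first integrals of differential equations*, Trans. Amer. Math. Soc. 333 (1992).

[SS] C. Spicer, R. Svaldi, *Effective generation for foliated surfaces: results and applications*, arXiv:2104.11540.

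[V] S. Vassiliadis, *Explicit bounds on foliated surfaces and the Poincaré problem*, arXiv:2511.08388.

[X] S. Xu, *Numerical reduction and sharp thresholds for adjoint singularities of foliated surfaces*, arXiv:2512.20744.
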